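\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}

\title{Mild Solution of Semilinear Rough Stochastic Evolution Equations\\ via Summation by Parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

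\begin{document}
\maketitle

\begin{abstract}
In this paper, we give a short proof of the theorem of Liang and Tang on the existence, uniqueness and a priori bound of the mild solution of
$du_t=[L_tu_t+f(t,u_t)]dt+(G_tu_t+g_t)d\bX_t+h(t,u_t)dW_t$,
with $\bX$ a rough path and $W$ a Brownian motion. No mild sewing lemma is used. We sum the three driving terms without the propagator, and then insert the propagator by one summation by parts. This constructs the rough stochastic convolution and estimates all three convolutions together, after which the solution is the fixed point of a single contraction on the whole time interval. Continuous dependence and spatial regularity follow from the same estimate.
\end{abstract}

{\renewcommand{\thefootnote}{}\footnotetext{\textit{MSC2020 subject classifications}: 60H15, 60L50.}}

\section{Introduction}

Rough integration goes back to Lyons \cite{Lyo98} and Gubinelli \cite{Gub04}. For parabolic equations, Gubinelli and Tindel \cite{GT10} defined rough convolutions by building the semigroup into the sewing lemma, and Gerasimovi\v{c}s et al.\ \cite{GHN21} treated time-dependent generators on a monotone family of spaces. For equations with both a rough and a Brownian driver, Friz et al.\ \cite{FHL21} developed a solution theory from the stochastic sewing lemma of L\^e \cite{Le20}.

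Liang and Tang \cite{LT24} joined these two lines of work in their study of the rough SPDE
\begin{equation}\label{eq}
\left\{
\begin{aligned}
&du_t=[L_tu_t+f(t,u_t)]\,dt+(G_tu_t+g_t)\,d\bX_t+h(t,u_t)\,dW_t,\quad t\in(0,T],\\
&u_0=\xi,
\end{aligned}
\right.
\end{equation}
whose coefficients $f,G,g,h$ are random and may lose spatial regularity. If $S$ is the propagator of $(L_t)$, the mild form of \eqref{eq} is
\begin{equation}\label{mild}
u_t=S_{0,t}\xi+\int_0^tS_{r,t}f(r,u_r)\,dr+\int_0^tS_{r,t}(G_ru_r+g_r)\,d\bX_r+\int_0^tS_{r,t}h(r,u_r)\,dW_r.
\end{equation}
Their main result \cite[Theorem 4.3]{LT24} is that \eqref{mild} has a unique solution, bounded linearly by the data. Their proof, the only one known to us, rests on a mild stochastic sewing lemma related to that of Li and Sieber \cite{LS22}.

Here we prove this theorem while keeping the propagator out of the sewing argument. Let $N_{r,t}$ be the sum of the three integrals in \eqref{mild}, taken over $[r,t]$ and with $S$ deleted. Then the sum of the three convolutions over $[s,t]$ is
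\begin{equation}\label{ibp}
S_{s,t}N_{s,t}+\int_s^t(\partial_rS_{r,t})N_{r,t}\,dr.
\end{equation}
In general, the H\"older regularity of $N$ in one fixed space is too weak for this integral to converge in the space of the solution. However, $N_{r,t}$ splits into five pieces, and a piece which loses $\theta$ in space is of order $(t-r)^{\theta+\sigma}$, with a common $\sigma>0$. On such a piece $\partial_rS_{r,t}$ costs $(t-r)^{-1-\theta}$. The integrand is therefore $O((t-r)^{\sigma-1})$, and dominated convergence does the rest.

This observation replaces the mild sewing lemma, the equivalence between ordinary and mild H\"older norms and remainders, and the separate estimates of the three convolutions in \cite{LT24}. A weighted norm then removes the need to concatenate local solutions. The only martingale estimate we quote is the Burkholder--Davis--Gundy inequality. All exponents allowed in \cite{LT24} are covered, and the condition $\nu\le\beta'<\beta$ imposed there is relaxed to $\nu,\beta'\le\beta$. Remark \ref{rem} discusses a small correction of the solution space, which is necessary if the filtration jumps at a fixed time.

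The spaces and the composition rule (Proposition \ref{comp}) are those of \cite{LT24}, and the rule is reproved here. Lemma \ref{sew} is a case of L\^e's ordinary lemma \cite{Le20,Le23}, proved in full by his method. For It\^o integrals, \eqref{ibp} is the representation behind the pathwise mild solutions of Pronk and Veraar \cite{PV14}. Exponential weights are due to Bielecki \cite{Bie56}, and their use on short intervals for rough equations follows \cite{CGZ}. For deterministic integrands, other reductions to ordinary sewing appear in Tappe \cite{Tap24}, for integrands in the domain of $L^2$, and in Li and Gao \cite{LG26}; both keep the semigroup inside the sums being sewn. Our contribution is to combine \eqref{ibp} with the five-term splitting.

Section \ref{S2} fixes the setting. Section \ref{S3} proves the convolution estimate and the composition rule. The main theorem and its two complements are in Section \ref{S4}, and Section \ref{S5} gives an example.

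\section{Preliminaries}\label{S2}

We fix $T>0$, $m\in[2,\infty)$, $\gamma\in\RR$ and exponents
\[
\tfrac13<\alpha\le\tfrac12,\qquad 0<\beta'\le\beta<\alpha,\qquad 0\le\lambda<1,\qquad 0\le\mu<\tfrac12,\qquad 0\le\nu\le\beta
\]
with $\alpha+\beta+\beta'>1$, and we set
\[
\rho:=\beta+\beta',\qquad \sigma:=(1-\lambda)\wedge(\tfrac12-\mu)\wedge(\alpha-\nu)\in(0,\alpha].
\]
The filtered space $(\Omega,\mathcal F,(\mathcal F_t),\mathbb P)$ satisfies the usual conditions, $W$ is an $(\mathcal F_t)$-Brownian motion in $\RR^d$, and $\EE_s:=\EE[\,\cdot\,|\mathcal F_s]$. The letter $J$ denotes a closed subinterval of $[0,T]$. Constants in $\lesssim$ may depend on $T$, the exponents and dimensions, the spaces and propagator below, the Lipschitz constants of $f$ and $h$, and the norms of $\bX$ and $(G,G')$. They never depend on a subinterval or a partition.

\subsection{Functional analytic framework}

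As in \cite{GHN21,LT24}, $(\cH_a,|\cdot|_a)_{a\in\RR}$ is a family of separable spaces, here Hilbert spaces, with $\cH_b\subset\cH_a$ continuously and densely for $a\le b$, and
\begin{equation}\label{int}
|x|_{(1-\theta)a+\theta b}\lesssim|x|_a^{1-\theta}|x|_b^\theta,\qquad\theta\in[0,1].
\end{equation}
We write $\|\cdot\|_a$ for the norm of $L^m(\Omega,\cH_a)$ and $\|\cdot\|_{a\to b}$ for that of $L^\infty(\Omega,\mathcal L(\cH_a,\cH_b))$. Finite vectors and matrices are treated componentwise. For martingale differences $(d_i)$ and progressively measurable $\psi$, the Burkholder--Davis--Gundy inequality in Hilbert space \cite{Bur88,DZ14} and Minkowski's inequality give
\begin{equation}\label{bdg}
\Big\|\sum_id_i\Big\|_a^2\lesssim\sum_i\|d_i\|_a^2,\qquad
\Big\|\int_s^t\psi_r\,dW_r\Big\|_a^2\lesssim\int_s^t\|\psi_r\|_a^2\,dr.
\end{equation}

The deterministic family $(L_t)$ generates a propagator $(S_{s,t})_{0\le s\le t\le T}$ in the sense of \cite{GHN21}. We use only the following properties. It is bounded and strongly continuous on each $\cH_a$, it satisfies $S_{t,t}=\id$ and $S_{r,t}S_{s,r}=S_{s,t}$, and
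\begin{equation}\label{S}
|S_{s,t}x|_{a+\theta}\lesssim(t-s)^{-\theta}|x|_a,\qquad|(S_{s,t}-\id)x|_{a-\theta}\lesssim(t-s)^\theta|x|_a
\end{equation}
for $\theta=1$. By \eqref{int}, both bounds hold for $\theta\in[0,1]$. Cutting $[s,t]$ into equal parts extends the first to every $\theta\ge0$.

For $s\le r<t$ and $b\ge a-1$, it follows that
\[
|(S_{r,t}-S_{s,t})x|_b=|S_{r,t}(\id-S_{s,r})x|_b\lesssim(r-s)(t-r)^{a-b-1}|x|_a.
\]
Thus $r\mapsto S_{r,t}x$ is locally Lipschitz from $[0,t)$ into each Hilbert space $\cH_b$. It is therefore the integral of its derivative $\dot S_{r,t}x$, which by separability exists for all $x$ outside one null set of times, and
\begin{equation}\label{dS}
|\dot S_{r,t}x|_b\lesssim(t-r)^{a-b-1}|x|_a,\qquad b\ge a-1.
\end{equation}

\subsection{Increment operators and H\"older type spaces}

Put $\delta Y_{s,t}:=Y_t-Y_s$ and $\delta A_{s,r,t}:=A_{s,t}-A_{s,r}-A_{r,t}$. A partition is a finite set $\pi=\{t_0<\dots<t_n\}$, its mesh is $|\pi|$, and
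\[
A^\pi:=\sum_{i<n}A_{t_i,t_{i+1}},
\]
which is zero if $\pi$ is a single point.

Let $E^\theta_a$ consist of the adapted processes $Y$, continuous from $[0,T]$ to $L^m(\Omega,\cH_a)$, for which
\[
\|Y\|_{E_a^\theta(J)}:=\sup_{t\in J}\|Y_t\|_a+\sup_{s<t\text{ in }J}\frac{\|\delta Y_{s,t}\|_{a-\theta}}{(t-s)^\theta}
\]
is finite for $J=[0,T]$. We omit $J$ in that case. We identify modifications and always choose progressively measurable ones. Let $\cE^\theta_{a,b}$ consist of the measurable adapted operator-valued processes $G$, continuous for $\|\cdot\|_{a\to b}$, with
\[
\|G\|_{\cE^\theta_{a,b}}:=\sup_t\|G_t\|_{a\to b}+\sup_t\|G_t\|_{a-\theta\to b-\theta}+\sup_{s<t}\frac{\|\delta G_{s,t}\|_{a-\theta\to b-\theta}}{(t-s)^\theta}<\infty.
\]
Then
\begin{equation}\label{E}
\|Y\|_{E_a^{\beta'}(J)}\lesssim\|Y\|_{E_a^\beta(J)},\qquad
\|GY\|_{E_b^\theta(J)}\lesssim\|G\|_{\cE^\theta_{a,b}}\|Y\|_{E_a^\theta(J)}.
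\end{equation}
The first bound holds because $\|\delta Y_{s,t}\|_{a-\beta'}\lesssim\|\delta Y_{s,t}\|_a^{1-\beta'/\beta}\|\delta Y_{s,t}\|_{a-\beta}^{\beta'/\beta}$ by \eqref{int} and H\"older's inequality. The second holds because $\delta(GY)_{s,t}=\delta G_{s,t}Y_t+G_s\delta Y_{s,t}$.

\subsection{Rough paths}

The driver $\bX=(X,\XX)$ is a deterministic $\alpha$-H\"older rough path over a finite-dimensional space. That is, Chen's relation $\delta\XX_{s,r,t}=\delta X_{s,r}\otimes\delta X_{r,t}$ holds, and
\[
|\bX|_\alpha:=\sup_{s<t}\frac{|\delta X_{s,t}|}{(t-s)^\alpha}+\sup_{s<t}\frac{|\XX_{s,t}|}{(t-s)^{2\alpha}}<\infty.
\]

\section{Convolution and composition}\label{S3}

\subsection{Stochastic controlled rough paths}

\begin{definition}\label{D}
For $(Y,Y')\in E_a^\beta\times E_{a-\beta}^{\beta'}$, put $R^Y_{s,t}:=\delta Y_{s,t}-Y'_s\delta X_{s,t}$ and
\[
\|Y,Y'\|_{\bD_a(J)}:=\|Y\|_{E_a^\beta(J)}+\|Y'\|_{E_{a-\beta}^{\beta'}(J)}+\sup_{s<t\text{ in }J}\frac{\|\EE_sR^Y_{s,t}\|_{a-\rho}}{(t-s)^\rho}.
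\]
The pairs with finite norm on $[0,T]$ form the Banach space $\bD_a$.
\end{definition}

In \cite{LT24} this norm is denoted by $\|\cdot\|_{\bD_X^{\beta,\beta'}L_m\cH_a}$. Let $(Y,Y')\in\bD_{\gamma-\nu}$, let $K\ge\|Y,Y'\|_{\bD_{\gamma-\nu}(J)}$, and set
\[
A_{s,t}:=Y_s\delta X_{s,t}+Y'_s\XX_{s,t}.
\]
For $s\le r\le t$ in $J$ we have
\begin{equation}\label{A}
\begin{aligned}
\|Y_s\delta X_{s,t}\|_{\gamma-\nu}&\lesssim K(t-s)^\alpha,&
\|\delta A_{s,r,t}\|_{\gamma-\nu-\beta}&\lesssim K(t-r)^{\alpha+\beta-\frac12}(t-s)^{\frac12},\\
\|Y'_s\XX_{s,t}\|_{\gamma-\nu-\beta}&\lesssim K(t-s)^{\alpha+\beta},&\quad
\|\EE_s\delta A_{s,r,t}\|_{\gamma-\nu-\rho}&\lesssim K(t-r)^{\alpha+\rho-1}(t-s).
\end{aligned}
\end{equation}
The left column is immediate. For the right column, Chen's relation gives
\[
\delta A_{s,r,t}=-R^Y_{s,r}\delta X_{r,t}-\delta Y'_{s,r}\XX_{r,t}.
\]
In the norm $\|\cdot\|_{\gamma-\nu-\beta}$, the factors $R^Y_{s,r}$ and $\delta Y'_{s,r}$ are $\lesssim K(r-s)^\beta$ and $\lesssim K$. In the norm $\|\cdot\|_{\gamma-\nu-\rho}$, their conditional expectations are at most $K(r-s)^\rho$ and $K(r-s)^{\beta'}$. This gives the bounds $K(t-r)^\alpha(t-s)^\beta$ and $K(t-r)^\alpha(t-s)^\rho$, which suffice since $\beta<\frac12$ and $\rho<1$. Note that $\alpha+\beta-\frac12$ and $\alpha+\rho-1$ are positive.

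\subsection{Rough stochastic convolutions}

We begin with Riemann sums that contain no propagator.

\begin{lemma}\label{sew}
For partitions $\pi\subset\pi'$ of $[s,t]\subset J$, we can write $A^{\pi'}-A^\pi=M+D$ with
\[
\|M\|_{\gamma-\nu-\beta}\lesssim K|\pi|^{\alpha+\beta-\frac12}(t-s)^{\frac12},\qquad
\|D\|_{\gamma-\nu-\rho}\lesssim K|\pi|^{\alpha+\rho-1}(t-s).
\]
In particular, $A^\pi$ converges in $L^m(\Omega,\cH_{\gamma-\nu-\rho})$ as $|\pi|\to0$.
\end{lemma}

\begin{proof}
For $r<w$ in $\pi'$, let $\ell=\ell(r,w)$ be the distance from $w$ to the successor of $r$ in $\pi'$. If $\ell>0$, cut $[r,w]$ at the last point $v$ of $\pi'$ in $[w-\ell,w-\ell/2]$. Then $w-v\le\ell$, and both $\ell(r,v)$ and $\ell(v,w)$ are at most $\ell/2$.

Starting from $\pi_0=\pi$, obtain $\pi_{n+1}$ by cutting in this way each interval of $\pi_n$ with $\ell>0$. After finitely many steps we reach $\pi'$. The cuts made in $\pi_n$ satisfy $w-v\le2^{-n}|\pi|$ and $\sum(w-r)\le t-s$. Summing over them,
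\[
A^{\pi_{n+1}}-A^{\pi_n}=-\sum(\delta A_{r,v,w}-\EE_r\delta A_{r,v,w})-\sum\EE_r\delta A_{r,v,w}=:M_n+D_n.
\]
The terms of $M_n$ are martingale differences. Hence \eqref{bdg} and \eqref{A} give
\[
\|M_n\|_{\gamma-\nu-\beta}\lesssim K(2^{-n}|\pi|)^{\alpha+\beta-\frac12}(t-s)^{\frac12},\qquad
\|D_n\|_{\gamma-\nu-\rho}\lesssim K(2^{-n}|\pi|)^{\alpha+\rho-1}(t-s).
\]
Now sum over $n$. Comparing two arbitrary partitions with their union proves the convergence.
\end{proof}

Next, let $\phi$ and $\psi$ be progressively measurable and bounded in $L^m(\Omega,\cH_{\gamma-\lambda})$ and $L^m(\Omega,\cH_{\gamma-\mu})$, respectively. Their Bochner and It\^o convolutions exist in $\cH_\gamma$ by \eqref{S}, since $\lambda<1$ and $2\mu<1$. Put
\[
K_J:=\sup_{r\in J}\|\phi_r\|_{\gamma-\lambda}+\sup_{r\in J}\|\psi_r\|_{\gamma-\mu}+\|Y,Y'\|_{\bD_{\gamma-\nu}(J)}.
\]

\begin{theorem}\label{conv}
For $s<t$, the limit over partitions $\pi=\{t_i\}$ of $[s,t]$
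\[
\int_s^tS_{r,t}Y_r\,d\bX_r:=\lim_{|\pi|\to0}\sum_iS_{t_i,t}A_{t_i,t_{i+1}}
\]
exists in $L^m(\Omega,\cH_\gamma)$. The sum
\[
V_{s,t}:=\int_s^tS_{r,t}\phi_r\,dr+\int_s^tS_{r,t}\psi_r\,dW_r+\int_s^tS_{r,t}Y_r\,d\bX_r
\]
satisfies $V_{s,t}=S_{r,t}V_{s,r}+V_{r,t}$ for $s\le r\le t$, and
\begin{align}
\|V_{s,t}\|_{\gamma-\kappa}&\lesssim K_{[s,t]}(t-s)^{\alpha\wedge(\kappa+\sigma)},\qquad-\sigma<\kappa\le1,\label{V1}\\
\|\EE_sV_{s,t}-Y_s\delta X_{s,t}\|_{\gamma-\rho}&\lesssim K_{[s,t]}(t-s)^{(\alpha+\beta)\wedge(\rho+\sigma)}.\label{V2}
\end{align}
\end{theorem}

The convolution of \cite{LT24} is the limit of the same sums in a weaker norm, so the two agree.

\begin{proof}
Write $K=K_{[s,t]}$ and $\Xi_{v,w}:=\int_v^w\phi_r\,dr+\int_v^w\psi_r\,dW_r+A_{v,w}$. Let $\pi$ be a partition of $[v,w]\subset[s,t]$, and apply Lemma \ref{sew} to $\{v,w\}\subset\pi$. Together with \eqref{bdg} and \eqref{A}, it gives
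\begin{equation}\label{five}
\Xi^\pi=x_1+\dots+x_5,\qquad\|x_j\|_{\gamma-\theta_j}\lesssim K(w-v)^{z_j},
\end{equation}
where
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|ccccc}
j&1&2&3&4&5\\ \hline
x_j&Y_v\delta X_{v,w}&\int_v^w\psi_r\,dW_r&\int_v^w\phi_r\,dr&Y'_v\XX_{v,w}+M&D\\
\theta_j&\nu&\mu&\lambda&\nu+\beta&\nu+\rho\\
z_j&\alpha&\frac12&1&\alpha+\beta&\alpha+\rho
\end{array}
\]
In every column $z_j-\theta_j\ge\sigma$, $z_j\ge\alpha$ and $0\le\theta_j\le2$.

Now let $\pi=\{t_0<\dots<t_n\}$ be a partition of $[s,t]$. Summation by parts gives
\begin{equation}\label{abel}
\begin{aligned}
\sum_{i=0}^{n-1}S_{t_i,t}\Xi_{t_i,t_{i+1}}
&=S_{s,t}\Xi^\pi+\sum_{i=1}^{n-1}(S_{t_i,t}-S_{t_{i-1},t})\,\Xi^{\pi\cap[t_i,t]}\\
&=S_{s,t}\Xi^\pi+\int_s^t\dot S_{r,t}\,\Xi^{\pi\cap[r,t]}\,dr,
\end{aligned}
\end{equation}
the integrand being zero for $r>t_{n-1}$. Fix $\kappa\in(-\sigma,1]$. The set $\pi\cap[r,t]$ partitions an interval of length at most $t-r$, so \eqref{dS} and \eqref{five} yield
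\begin{equation}\label{dom}
\|\dot S_{r,t}\,\Xi^{\pi\cap[r,t]}\|_{\gamma-\kappa}\lesssim K\sum_j(t-r)^{\kappa-1-\theta_j+z_j}\lesssim K(t-r)^{\kappa+\sigma-1}.
\end{equation}
This bound is integrable and does not depend on $\pi$.

\emph{Convergence.} By Lemma \ref{sew}, the sums of $\Xi$ over partitions of $[r,t]$ have a limit $N_{r,t}$ in $L^m(\Omega,\cH_{\gamma-2})$. Adding the point $r$ to $\pi\cap[r,t]$ changes the sum by at most one term, of norm $\lesssim K|\pi|^\alpha$ in that space. Hence $\Xi^{\pi\cap[r,t]}\to N_{r,t}$ there as $|\pi|\to0$. The operators $S_{s,t}$ and $\dot S_{r,t}$ are bounded from $\cH_{\gamma-2}$ to $\cH_{\gamma-\kappa}$. By dominated convergence, \eqref{abel} therefore tends to \eqref{ibp} in $L^m(\Omega,\cH_{\gamma-\kappa})$.

Taking $\phi=\psi=0$ and $\kappa=0$ shows that the rough convolution exists. The $\phi$ and $\psi$ parts of the left side of \eqref{abel} are the Bochner and It\^o convolutions with $S_{r,t}$ replaced by $S_{t_i,t}$ on $[t_i,t_{i+1})$. By strong continuity, dominated convergence and \eqref{bdg}, they tend to these convolutions in $L^m(\Omega,\cH_{\gamma-1})$. So the limit of \eqref{abel} is $V_{s,t}$. Partitions containing $r$ give $V_{s,t}=S_{r,t}V_{s,r}+V_{r,t}$.

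\emph{Estimates.} It suffices to prove them for \eqref{abel}, uniformly in $\pi$. By \eqref{dom}, the integral in \eqref{abel} is $\lesssim K(t-s)^{\kappa+\sigma}$ in $\|\cdot\|_{\gamma-\kappa}$. For the five pieces of $\Xi^\pi$, \eqref{S} gives
\[
\|S_{s,t}x_j\|_{\gamma-\kappa}\lesssim K(t-s)^{z_j-(\theta_j-\kappa)^+}\lesssim K(t-s)^{z_j\wedge(\kappa+\sigma)}.
\]
This proves \eqref{V1}. For \eqref{V2}, take $\kappa=\rho$. The pieces with $j\ge3$ have $z_j\ge\alpha+\beta$, and $\EE_sS_{s,t}x_2=0$. Finally, $x_1=Y_s\delta X_{s,t}$ is $\mathcal F_s$-measurable, and by \eqref{S},
\[
\|S_{s,t}x_1-x_1\|_{\gamma-\rho}\lesssim K(t-s)^{\rho-\nu+\alpha}\lesssim K(t-s)^{\rho+\sigma}.\qedhere
\]
\end{proof}

\subsection{Stochastic controlled operator families}

\begin{definition}\label{G}
Put $R^G_{s,t}:=\delta G_{s,t}-G'_s\delta X_{s,t}$. The pair $(G,G')$ is a stochastic controlled operator family if $G$ and $G'$ lie in the spaces indicated below and
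\[
\|G,G'\|:=\|G\|_{\cE^\beta_{\gamma,\gamma-\nu}}+\|G\|_{\cE^{\beta'}_{\gamma-\beta,\gamma-\nu-\beta}}+\|G'\|_{\cE^{\beta'}_{\gamma,\gamma-\nu-\beta}}+\sup_{s<t}\frac{\|\EE_sR^G_{s,t}\|_{\gamma\to\gamma-\nu-\rho}}{(t-s)^\rho}<\infty.
\]
\end{definition}

\begin{proposition}\label{comp}
For such a family and $(u,u')\in\bD_\gamma$, the pair $(Gu,Gu'+G'u)$ lies in $\bD_{\gamma-\nu}$, and
\[
\|Gu,Gu'+G'u\|_{\bD_{\gamma-\nu}(J)}\lesssim\|G,G'\|\,\|u,u'\|_{\bD_\gamma(J)}.
\]
\end{proposition}

\begin{proof}
The bounds \eqref{E} control $Gu$ in $E^\beta_{\gamma-\nu}(J)$, and $Gu'$ and $G'u$ in $E^{\beta'}_{\gamma-\nu-\beta}(J)$. Expanding the product gives
\[
\EE_sR^{Gu}_{s,t}=\EE_s(\delta G_{s,t}\delta u_{s,t})+(\EE_sR^G_{s,t})u_s+G_s\EE_sR^u_{s,t}.
\]
The first term is of order $(t-s)^{2\beta}\lesssim(t-s)^\rho$ in $\|\cdot\|_{\gamma-\nu-\beta}$, and the other two are of order $(t-s)^\rho$ in $\|\cdot\|_{\gamma-\nu-\rho}$. In each case the prefactor is at most $\|G,G'\|\,\|u,u'\|_{\bD_\gamma(J)}$.
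\end{proof}

\section{Mild solution of semilinear rough SPDEs}\label{S4}

\begin{definition}
A mild solution of \eqref{eq} is a pair $(u,u')\in\bD_\gamma$ such that $u'=Gu+g$ and, for each $t$, \eqref{mild} holds almost surely in $\cH_\gamma$. The rough convolution is that of
\begin{equation}\label{Y}
(Y,Y'):=(Gu+g,\ Gu'+G'u+g')\in\bD_{\gamma-\nu}.
\end{equation}
\end{definition}

\begin{assumption}\label{ass}\leavevmode
\begin{enumerate}
\item[(i)] $\bX$ is an $\alpha$-H\"older rough path, and $\xi\in L^m(\Omega,\cH_\gamma)$ is $\mathcal F_0$-measurable.
\item[(ii)] $f$ and $h$ are progressively measurable. Uniformly in $(t,\omega)$, they are Lipschitz from $\cH_\gamma$ to $\cH_{\gamma-\lambda}$ and to $\cH_{\gamma-\mu}^d$, respectively. The norms $\|f(t,0)\|_{\gamma-\lambda}$ and $\|h(t,0)\|_{\gamma-\mu}$ are bounded in $t$.
\item[(iii)] $(G,G')$ is a stochastic controlled operator family, and $(g,g')\in\bD_{\gamma-\nu}$.
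\end{enumerate}
\end{assumption}

\subsection{Existence and uniqueness}

\begin{theorem}[cf.\ {\cite[Theorem 4.3]{LT24}}]\label{main}
If Assumption \ref{ass} holds, then \eqref{eq} has exactly one mild solution $(u,u')\in\bD_\gamma$, and
\[
\|u,u'\|_{\bD_\gamma}\lesssim\mathfrak n:=\|\xi\|_\gamma+\sup_t\|f(t,0)\|_{\gamma-\lambda}+\sup_t\|h(t,0)\|_{\gamma-\mu}+\|g,g'\|_{\bD_{\gamma-\nu}}.
\]
The constant depends on $\bX$ and $(G,G')$ only through upper bounds for $|\bX|_\alpha$ and $\|G,G'\|$.
\end{theorem}

\begin{proof}
Split the norm as $\|u,u'\|_{\bD_\gamma(J)}=p_J(u,u')+q_J(u')$, where $q_J(u'):=\|u'\|_{E^{\beta'}_{\gamma-\beta}(J)}$. Let $\eps\in(0,1]$, and define $\eta\in(0,1]$ by $\eta^2=\eps^{\sigma\wedge(\alpha-\beta)}$. For a quantity $c_J$ depending on an interval, put
\[
c^*:=\sup\{e^{-t/\eps}c_{[s,t]}:\ 0\le s<t\le T,\ t-s\le\eps\}.
\]
Then $p^*+\eta q^*$ is an equivalent norm on $\bD_\gamma$. Indeed, it controls $\sup_t\|u_t\|_\gamma$ and $\sup_t\|u'_t\|_{\gamma-\beta}$, and these control all the quotients with $t-s>\eps$. Until $\eps$ is chosen, constants in $\lesssim$ do not depend on it.

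\emph{Step 1: the linear problem.} In the setting of Theorem \ref{conv}, let $U_t:=S_{0,t}\xi+V_{0,t}$. We claim that $(U,Y)\in\bD_\gamma$ and
\begin{equation}\label{lin}
p^*(U,Y)\lesssim\|\xi\|_\gamma+\eta^2K^*,\qquad q_J(Y)\lesssim\|Y\|_{E^\beta_{\gamma-\nu}(J)}.
\end{equation}
The second bound follows from \eqref{E} and $\nu\le\beta$. For the first, put $t_k:=(t-k\eps)^+$, so that $V_{0,t}=\sum_kS_{t_k,t}V_{t_{k+1},t_k}$, the sum being over $k\ge0$ with $t_k>0$. By \eqref{V1} with $\kappa=0$,
\[
\|U_t\|_\gamma\lesssim\|\xi\|_\gamma+\eps^\sigma K^*\sum_{k\ge0}e^{t/\eps-k}\lesssim e^{t/\eps}\big(\|\xi\|_\gamma+\eta^2K^*\big).
\]
Next, $\delta U_{s,t}=(S_{s,t}-\id)U_s+V_{s,t}$. For $t-s\le\eps$, we deduce from \eqref{S}, from \eqref{V1} with $\kappa=\beta$, and from \eqref{V2} that
\[
\frac{\|\delta U_{s,t}\|_{\gamma-\beta}}{(t-s)^\beta}+\frac{\|\EE_s\delta U_{s,t}-Y_s\delta X_{s,t}\|_{\gamma-\rho}}{(t-s)^\rho}\lesssim\|U_s\|_\gamma+\eta^2e^{t/\eps}K^*.
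\]
This proves \eqref{lin}. The process $U$ is adapted, and it remains to check its continuity in $L^m(\Omega,\cH_\gamma)$. For $S_{0,\cdot}\xi$ this follows from strong continuity. By \eqref{V1}, $V_{0,\cdot}$ is bounded in $\|\cdot\|_{\gamma+\sigma/2}$, so $V_{0,t}-V_{0,s}=(S_{s,t}-\id)V_{0,s}+V_{s,t}$ is $O((t-s)^{\sigma/2})$ in $\|\cdot\|_\gamma$.

\emph{Step 2: the contraction.} Given $(u,u')\in\bD_\gamma$, take $\phi=f(\cdot,u)$, $\psi=h(\cdot,u)$ and $(Y,Y')$ as in \eqref{Y}, and set $\Phi(u,u'):=(U,Y)$. By Proposition \ref{comp} and Step 1, $\Phi$ maps $\bD_\gamma$ into itself. Its fixed points are exactly the mild solutions.

Take two arguments of $\Phi$, and let $\Delta$ denote the difference of corresponding objects. Then $(\Delta U,\Delta Y)$ solves the linear problem with initial value $0$ and data $(\Delta\phi,\Delta\psi,\Delta Y,\Delta Y')$. For these data, the Lipschitz conditions and Proposition \ref{comp} give $K_J\lesssim\|\Delta u,\Delta u'\|_{\bD_\gamma(J)}$. Moreover $\Delta Y=G\Delta u$, so $\|\Delta Y\|_{E^\beta_{\gamma-\nu}(J)}\lesssim p_J(\Delta u,\Delta u')$ by \eqref{E}. With $P:=p^*(\Delta u,\Delta u')$ and $Q:=q^*(\Delta u')$, \eqref{lin} becomes
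\[
p^*(\Delta U,\Delta Y)+\eta\,q^*(\Delta Y)\le C\eta^2(P+Q)+C\eta P\le2C\eta\,(P+\eta Q).
\]
Choose $\eps$ so that $2C\eta\le\frac12$. Then $\Phi$ is a contraction of $\bD_\gamma$ and has a unique fixed point. In the norm $p^*+\eta q^*$, the fixed point is at most twice as large as $\Phi(0,0)$, and the latter is $\lesssim\mathfrak n$ by \eqref{lin}.
\end{proof}

\subsection{Continuity of the mild solution map}

Consider a second set of data, marked with bars, with the same $f$ and $h$. Let $\Delta$ denote an unbarred object minus its barred counterpart, each remainder being formed with its own rough path. The distances $\|Y,Y';\bar Y,\bar Y'\|_{\bD_a}$ and $\|G,G';\bar G,\bar G'\|$ are obtained from Definitions \ref{D} and \ref{G} by replacing each process and each remainder by this difference.

\begin{theorem}[cf.\ {\cite[Theorem 4.4]{LT24}}]
Suppose that both sets of data satisfy Assumption \ref{ass}, and that $|\bX|_\alpha$, $\|G,G'\|$, $\mathfrak n$ and their barred versions are at most $B$. Then, with a constant depending on $B$,
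\[
\|u,u';\bar u,\bar u'\|_{\bD_\gamma}\lesssim\mathfrak d:=|\bX-\bar\bX|_\alpha+\|\Delta\xi\|_\gamma+\|G,G';\bar G,\bar G'\|+\|g,g';\bar g,\bar g'\|_{\bD_{\gamma-\nu}}.
\]
\end{theorem}

\begin{proof}
Split the distance of the solutions on $J$ as $p_J+q_J$, as before. Both solutions are bounded by Theorem \ref{main}. Apply $\Delta(xy)=(\Delta x)y+\bar x\,\Delta y$ to each product in the proof of Proposition \ref{comp}. For the pairs \eqref{Y}, this gives
\[
\|Y,Y';\bar Y,\bar Y'\|_{\bD_{\gamma-\nu}(J)}\lesssim p_J+q_J+\mathfrak d,\qquad q_J\lesssim\|\Delta Y\|_{E^\beta_{\gamma-\nu}(J)}\lesssim p_J+\mathfrak d.
\]
The same identity, applied to the products in $A$ and $\delta A$, shows that $\Delta(Y_s\delta X_{s,t})$, $\Delta(Y'_s\XX_{s,t})$ and $\delta\Delta A$ satisfy \eqref{A} with $K=p_J+q_J+\mathfrak d$. This $K$ also bounds $\Delta\phi$ and $\Delta\psi$ on $J$, up to a constant.

The proofs of Lemma \ref{sew} and Theorem \ref{conv} use nothing about the two terms of $A_{s,t}$ except \eqref{A} and their $\mathcal F_s$-measurability. Hence \eqref{V1} and \eqref{V2} hold for $\Delta V$, with $\Delta(Y_s\delta X_{s,t})$ in place of $Y_s\delta X_{s,t}$. Step 1 now yields $p^*\lesssim\mathfrak d+\eta^2(p^*+q^*)$, and we know that $q^*\lesssim p^*+\mathfrak d$. For small $\eps$ we conclude that $p^*+q^*\lesssim\mathfrak d$. The quotients with $t-s>\eps$ are again controlled by the supremum norms, together with $|\bX-\bar\bX|_\alpha$.
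\end{proof}

\subsection{Spatial regularity at positive times}

\begin{proposition}[cf.\ {\cite[Proposition 4.5]{LT24}}]\label{reg}
Under Assumption \ref{ass}, let $0\le\theta<\sigma$. Then $u$ is continuous from $(0,T]$ to $L^m(\Omega,\cH_{\gamma+\theta})$, and for $s<t$,
\[
\|u_t-S_{s,t}u_s\|_{\gamma+\theta}\lesssim\mathfrak n\,(t-s)^{\sigma-\theta},\qquad\|u_t\|_{\gamma+\theta}\lesssim t^{-\theta}\|\xi\|_\gamma+\mathfrak n.
\]
\end{proposition}

\begin{proof}
We have $u_t-S_{s,t}u_s=V_{s,t}$, with $K_{[0,T]}\lesssim\mathfrak n$ by Theorem \ref{main} and Proposition \ref{comp}. So the first bound is \eqref{V1} with $\kappa=-\theta$. The second follows by taking $s=0$ and using \eqref{S}. For continuity, interpolate between continuity in $\|\cdot\|_\gamma$ and the second bound for some $\theta'\in(\theta,\sigma)$.
\end{proof}

\begin{remark}\label{rem}
Read literally, the definitions in \cite{LT24} also ask that $(s,t)\mapsto\EE_sR^u_{s,t}$ be continuous in $L^m$. We impose only the H\"older bound, on the data and on the solution, so our uniqueness class contains theirs. If $\mathcal F_{s-}=\mathcal F_s$ for all $s>0$, as for a Brownian filtration, then $s\mapsto\EE_s$ is strongly continuous by martingale convergence, and the two solution spaces coincide.

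For a general filtration, continuity in $t$ and right continuity in $s$ are still automatic, but left continuity in $s$ cannot be required. To see this, let $\zeta$ be a symmetric random sign which is $\mathcal F_{T/2}$-measurable and independent of $\mathcal F_s$ for $s<T/2$. Take $f(t,u)=\mathbf 1_{t>T/2}\,\zeta x$ with $0\ne x\in\cH_\gamma$, and let $\xi,G,G',g,g',h$ vanish. For $t$ slightly larger than $T/2$, \eqref{mild} forces $u_t=\zeta\int_{T/2}^tS_{r,t}x\,dr\ne0$. Then $\EE_sR^u_{s,t}$ equals $0$ for $s<T/2$ and $u_t$ for $s=T/2$.
\end{remark}

\section{An example}\label{S5}

On the torus $\mathbb T^n$, let $L$ be the Laplacian and $\cH_a=H^{2a}(\mathbb T^n)$. For $0\le\nu<\alpha$, consider
\[
du_t=[Lu_t+\nabla\cdot b(u_t)]\,dt+\sum_jc_j(-L)^\nu u_t\,d\bX^j_t+h(u_t)\,dW_t,\qquad u_0=\xi,
\]
where $b:\RR\to\RR^n$ and $h:\RR\to\RR^d$ are Lipschitz, $c_j\in C^\infty(\mathbb T^n)$, and $\xi\in L^m(\Omega,L^2(\mathbb T^n))$ is $\mathcal F_0$-measurable. Assumption \ref{ass} holds with $\gamma=\mu=0$, $\lambda=\frac12$, $G'=0$, $g=g'=0$ and any $\beta=\beta'\in(\frac13,\alpha)$ with $\beta\ge\nu$. By Theorem \ref{main} there is a unique mild solution. By Proposition \ref{reg}, $u_t\in L^m(\Omega,H^{2\theta}(\mathbb T^n))$ whenever $t>0$ and $0\le\theta<\alpha-\nu$.

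\begin{thebibliography}{99}

\bibitem{Bie56} A. Bielecki, \emph{Une remarque sur la m\'ethode de Banach--Cacciopoli--Tikhonov dans la th\'eorie des \'equations diff\'erentielles ordinaires}, Bull. Acad. Polon. Sci. Cl. III \textbf{4} (1956), 261--264.

\bibitem{Bur88} D. L. Burkholder, \emph{Sharp inequalities for martingales and stochastic integrals}, Ast\'erisque \textbf{157--158} (1988), 75--94.

\bibitem{CGZ} F. Caravenna, M. Gubinelli and L. Zambotti, \emph{Ten lectures on rough paths}, lecture notes.

\bibitem{DZ14} G. Da Prato and J. Zabczyk, \emph{Stochastic equations in infinite dimensions}, 2nd ed., Cambridge University Press, 2014.

\bibitem{FHL21} P. K. Friz, A. Hocquet and K. L\^e, \emph{Rough stochastic differential equations} (2021), arXiv:2106.10340.

\bibitem{GHN21} A. Gerasimovi\v{c}s, A. Hocquet and T. Nilssen, \emph{Non-autonomous rough semilinear PDEs and the multiplicative sewing lemma}, J. Funct. Anal. \textbf{281} (2021), Paper No. 109200.

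\bibitem{Gub04} M. Gubinelli, \emph{Controlling rough paths}, J. Funct. Anal. \textbf{216} (2004), 86--140.

\bibitem{GT10} M. Gubinelli and S. Tindel, \emph{Rough evolution equations}, Ann. Probab. \textbf{38} (2010), 1--75.

\bibitem{Le20} K. L\^e, \emph{A stochastic sewing lemma and applications}, Electron. J. Probab. \textbf{25} (2020), Paper No. 38.

\bibitem{Le23} K. L\^e, \emph{Stochastic sewing in Banach spaces}, Electron. J. Probab. \textbf{28} (2023), Paper No. 26.

\bibitem{LG26} N. Li and X. Gao, \emph{A low-regularity semigroup sewing lemma via quotient structures} (2026), arXiv:2606.16164.

\bibitem{LS22} X.-M. Li and J. Sieber, \emph{Mild stochastic sewing lemma, SPDE in random environment, and fractional averaging}, Stoch. Dyn. \textbf{22} (2022), Paper No. 2240025.

\bibitem{LT24} J. Liang and S. Tang, \emph{Mild solution of semilinear rough stochastic evolution equations} (2024), arXiv:2401.16815.

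\bibitem{Lyo98} T. J. Lyons, \emph{Differential equations driven by rough signals}, Rev. Mat. Iberoamericana \textbf{14} (1998), 215--310.

\bibitem{PV14} M. Pronk and M. Veraar, \emph{A new approach to stochastic evolution equations with adapted drift}, J. Differential Equations \textbf{256} (2014), 3634--3683.

\bibitem{Tap24} S. Tappe, \emph{Mild solutions to semilinear rough partial differential equations} (2024), arXiv:2403.09466.

\end{thebibliography}

\end{document}
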